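\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\into{\longrightarrow}
\def\harp{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fn}{Fn}

\title[Algebraic hypergraphs beyond the reals]{Chromatic numbers of \\ algebraic hypergraphs beyond the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For infinite $\kappa$, Schmerl characterized the $\kappa$-colorable algebraic hypergraphs over $\RR$ by the template hypergraphs that they contain. We prove this characterization for every real closed or henselian field $K$, of any characteristic, with $|K|\leq 2^\kappa$. The bound is optimal for every field. We also prove it for real-analytic hypergraphs. Over algebraically closed fields, a larger class of templates gives a characterization in all cardinalities. For graphs this yields an exact formula for the chromatic number, whereas for $3$-hypergraphs no formula in terms of cardinal arithmetic is provable.
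\end{abstract}

\maketitle

Let $K$ be a field, let $k\geq2$, and let $\Sigma$ be a finite set of polynomials over $K$ in $k$ blocks of $n$ variables each. The {\it zero hypergraph} $H_\Sigma(K)$ has vertex set $K^n$. Its edges are the $k$-element sets that, listed in some order, form a common zero of $\Sigma$. These are the {\it algebraic} $k$-hypergraphs over $K$. The {\it chromatic number} $\chi(H)$ of a hypergraph $H$ is the least number of colors with which its vertices can be colored so that no edge is monochromatic.

The infinite chromatic numbers of algebraic hypergraphs over $\RR$ are well understood. They can depend on the size of the continuum: Fox \cite{fox} found, for each $m$, a linear equation whose zero hypergraph is countably colorable iff $2^{\aleph_0}\leq\aleph_m$. Schmerl characterized countable colorability in \cite{avoid}. He then proved \cite[Theorems 1.1 and 2.2]{alg} that, for every infinite $\kappa$,
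$$
\chi(H)\leq\kappa \iff 2^{\aleph_0}<\kappa^{+e(H)}.
$$
Here $e(H)\in\{1,\ldots,k-1,\infty\}$ is read off from the {\it template hypergraphs} contained in $H$, which are defined in \S1. In \cite{dec} he showed that this condition is decidable.

Schmerl's proof writes every point as a Nash function, on a box with rational endpoints, of finitely many members of one transcendence basis. In a nonarchimedean real closed field there need not be enough boxes. In $\FF_p((\tau))$ there is not even a separating transcendence basis over a countable subfield. Nevertheless, the theorem holds for these fields. We prove (Theorem 2.1) that {\em if $K$ is real closed or henselian and $|K|\leq2^\kappa$, then}
$$
\chi(H)\leq\kappa \iff |K|<\kappa^{+e(H)}.
$$
This covers all infinite $\kappa$ for every local field. For every field with $|K|>2^\kappa$ the equivalence is false. Over $\RR$ we also show that polynomials can be replaced by arbitrary real-analytic functions (Theorem 2.7).

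One would like a characterization with no restriction on $|K|$. For algebraically closed fields we obtain one (Theorem 3.1) by allowing templates that equate entries in different positions. For graphs it gives an exact answer (Theorem 3.3): {\em either the graph is countably colorable over every extension field, or there is $m<\omega$ such that, over every algebraically closed $K$, it is $\kappa$-colorable iff $|K|\leq\beth_m(\kappa)$.} The closest earlier result is that of Halevi, Kaplan and Shelah \cite{hks}: an $\omega$-stable graph of uncountable chromatic number contains all finite subgraphs of some shift graph. It gives a lower bound of this form, and Theorem 3.3 finds a shift graph for which the bound is attained. For $k\geq3$ no such formula is possible. We exhibit a linear $3$-hypergraph whose countable colorability differs between two models of set theory having the same cardinal arithmetic (Theorem 4.1).

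After the preliminaries in \S0, the combinatorial hypergraphs are introduced in \S1. The extensions of Schmerl's theorem are in \S2. Larger fields are treated in \S3, and the independence result is in \S4.

\bigskip

{\bf \S0.\@ Preliminaries.} Throughout, $\kappa$ is an infinite cardinal and $\kappa^{+m}$ is its $m$-th successor. Every cardinal is understood to be less than $\kappa^{+\infty}$. We let $\beth_0(\kappa)=\kappa$ and $\beth_{m+1}(\kappa)=2^{\beth_m(\kappa)}$. For a linear order $I$, the set of strictly increasing $d$-tuples from $I$ is $I^{(d)}$. Lists of tuples are written $t^0,\ldots,t^{k-1}$, and $t^i_j$ is the $j$-th entry of $t^i$. A hypergraph {\it contains} another if it has a subhypergraph, not necessarily induced, isomorphic to it.

We use the Erd\H{o}s--Rado Theorem $\beth_m(\kappa)^+\into(\kappa^+)^{m+1}_\kappa$. We also use the Hewitt--Marczewski--Pondiczery Theorem: if $|X|\leq2^\kappa$, there is a family of at most $\kappa$ functions $X\into\omega$ such that every finite partial function from $X$ to $\omega$ extends to one of them. Such a family is called {\it dense}.

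A field is {\it henselian} if it has a nontrivial henselian valuation. All uncountable separably closed fields are henselian, and so are all local fields other than $\RR$. Give a real closed or henselian field $K$ its order or valuation topology. Every nonempty open set then has cardinality $|K|$. Moreover, the Implicit Function Theorem holds \cite[\S7]{pz}: if $q\in K[X_0,\ldots,X_{d-1},Z]$ and $z\in K$ is a simple root of $q(t,Z)$, then there is a continuous $K$-valued function $g$ on a neighborhood of $t$ with $g(t)=z$ and $q(s,g(s))=0$ for all $s$.

Suppose that $T$ is algebraically independent over a field $F$ and that the tuple $a$ is algebraic over $F(T)$. The {\it support} of $a$ is the least $S\subseteq T$ such that $a$ is algebraic over $F(S)$. It is finite. If $a$ is separable over $F(T)$, then it is separable over $F(S)$, since minimal polynomials are unchanged by purely transcendental extensions.

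Let $\overline F$ be the algebraic closure of a countable field $F$. For a linear order $I$, let $\Gamma_I$ be the rational vector space with basis $\{e_i:i\in I\}$, ordered by the sign of the last nonzero coordinate. The Hahn field $\overline F((\Gamma_I))$ consists of the formal series whose sets of exponents are well-ordered subsets of $\Gamma_I$. It is algebraically closed \cite{mac}. Identify $i\in I$ with the monomial of exponent $e_i$. Then $I$ is algebraically independent over $F$, and we let $A_I$ be the algebraic closure of $F(I)$ in the Hahn field. Each $t\in I^{(d)}$ induces an ordered embedding $\Gamma_d\into\Gamma_I$. Hence it induces an isomorphism
$$
\varphi\longmapsto\varphi(t)
$$
from the countable field $A_d$ onto the algebraic closure of $F(t)$ in $A_I$.

\bigskip

{\bf \S1.\@ Templates, Patterns and Their Hypergraphs.} Following \cite{alg}, a {\it $d$-dimensional $k$-template} is a set $P=\{t^0,\ldots,t^{k-1}\}$ of $k$ distinct $d$-tuples. For $X=X_0\times\cdots\times X_{d-1}$, the {\it template hypergraph} $L(X,P)$ has vertex set $X$. Its edges are the $k$-element sets that can be listed as $s^0,\ldots,s^{k-1}$ so that
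\begin{equation}\tag{T}
t^i_j=t^{i'}_j\ \Longrightarrow\ s^i_j=s^{i'}_j .
\end{equation}
Let $e(P)$ be the least size of a set of coordinates on which the projection of $P$ is one-to-one. Then $1\leq e(P)\leq k-1$; see \cite[\S1]{alg}. For a $k$-hypergraph $H$ on $K^n$, let $e(H)$ be the least $e(P)$ such that $H$ contains $L(K^d,P)$, where $d$ is the dimension of $P$. If there is no such $P$, let $e(H)=\infty$.

The first lemma is Schmerl's \cite[Theorem 2.1]{dec}. We include a short proof.

\bigskip

{\sc Lemma 1.1}: {\em If $X$ is infinite, then $L(X^d,P)$ is $\kappa$-colorable iff $|X|<\kappa^{+e(P)}$.}

\bigskip

{\it Proof}. Let $e=e(P)$, and suppose that $|X|\geq\kappa^{+e}$. By a theorem of Erd\H{o}s and Hajnal (see \cite[Lemma 1.1]{avoid}), every $\kappa$-coloring of $X^e$ is constant on a product of $e$ sets of size $k$. Apply this to $e$ coordinates on which $P$ projects injectively, holding the other coordinates fixed. This gives a monochromatic edge.

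Conversely, if $|X|\leq\kappa^{+m}$, then $X^d$ is a union of at most $\kappa$ pieces, each of which projects injectively to some set of at most $m$ coordinates. For $m=0$, use singletons. For $X=\kappa^{+(m+1)}$, apply the inductive hypothesis to each $(\alpha+1)^d$ with $\alpha\in X$. Then classify a tuple with largest entry $\alpha$ by the position of that entry, the index of its piece in $(\alpha+1)^d$, and the coordinate set of that piece. Finally, when $m<e$, no piece contains an edge, by (T). \qed

\bigskip

A template $P=\{t^0,\ldots,t^{k-1}\}$ is a {\it pattern} if its tuples are strictly increasing in some linear order. For a linear order $I$, the {\it pattern hypergraph} $M(I,P)$ has vertex set $I^{(d)}$. Its edges are the $k$-element sets that can be listed as $s^0,\ldots,s^{k-1}$ so that
\begin{equation}\tag{P}
t^i_j=t^{i'}_{j'}\ \Longrightarrow\ s^i_j=s^{i'}_{j'} .
\end{equation}
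For example, the pattern $\{\langle0,\ldots,\ell-1\rangle,\langle1,\ldots,\ell\rangle\}$ gives the {\it shift graph} $\Sh_\ell(I)$. When $\ell=1$ this is the complete graph. Erd\H{o}s and Hajnal \cite{eh} (see also \cite[\S2]{hks}) proved the following.

\bigskip

{\sc Lemma 1.2}: {\em $\Sh_\ell(I)$ is $\kappa$-colorable iff $|I|\leq\beth_{\ell-1}(\kappa)$.} \qed

\bigskip

The next lemma will take the place of analytic continuation on boxes. The substitution in it need not be one-to-one, and it need not preserve the order between entries of different tuples.

\bigskip

{\sc Lemma 1.3}: {\em Suppose that $t^0,\ldots,t^{k-1}\in I^{(d)}$ and $s^0,\ldots,s^{k-1}\in J^{(d)}$ satisfy {\rm (P)}. Then the assignment $\varphi(t^i)\mapsto\varphi(s^i)$, for $\varphi\in A_d$ and $i<k$, extends to a homomorphism into $A_J$ from the ring generated by all the $\varphi(t^i)$.}

\bigskip

{\it Proof}. It suffices to show that if a finite sum $\sum_m\prod_{i<k}\varphi_{m,i}(t^i)$ is zero, then so is $\sum_m\prod_{i<k}\varphi_{m,i}(s^i)$. For $\gamma=\langle\gamma^0,\ldots,\gamma^{k-1}\rangle\in(\Gamma_d)^k$, let
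$$
c(\gamma)=\sum_m\prod_{i<k}\big(\mbox{coefficient of $\varphi_{m,i}$ at $\gamma^i$}\big),
$$
$$
\hat t(\gamma)=\sum_{i,j}\gamma^i_j\,e_{t^i_j},\qquad \hat s(\gamma)=\sum_{i,j}\gamma^i_j\,e_{s^i_j}.
$$
The function $c$ vanishes outside a product of $k$ well-ordered subsets of $\Gamma_d$. An element of an ordered abelian group has only finitely many representations as a sum of members of $k$ given well-ordered sets. Since each $t^i$ and each $s^i$ is increasing, both $\hat t$ and $\hat s$ are therefore finite-to-one on $\{\gamma:c(\gamma)\neq0\}$.

The coefficients of the first series are the sums of $c$ over the fibers of $\hat t$. Those of the second are its sums over the fibers of $\hat s$. By (P), every fiber of $\hat s$ is a union of fibers of $\hat t$. \qed

\bigskip

{\bf \S2.\@ Algebraic and Analytic Hypergraphs.} The following is our main theorem. For $K=\RR$, the equivalence of (1) and (2) is the one in \cite[Theorem 2.2]{alg}.

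\bigskip

{\sc Theorem 2.1}: {\em Suppose that $K$ is a real closed or henselian field, $|K|\leq2^\kappa$, and $H$ is an algebraic $k$-hypergraph over $K$. The following are equivalent$:$
\begin{itemize}
\item[$(1)$] $\chi(H)\leq\kappa;$
\item[$(2)$] every template hypergraph $L(K^d,P)$ contained in $H$ is $\kappa$-colorable$;$
\item[$(3)$] $|K|<\kappa^{+e(H)}$.
\end{itemize}}

\bigskip

The proof comes after two lemmas. The first says that $\kappa$ independent sets can do the work of a separating transcendence basis.

\bigskip

{\sc Lemma 2.2}: {\em Let $K$ be any field with $|K|\leq2^\kappa$. Each countable subset of $K$ lies in a countable subfield $F$ for which there is a family $\mathcal T$ of at most $\kappa$ subsets of $K$ such that$:$ each $T\in\mathcal T$ is algebraically independent over $F$, and each finite tuple from $K$ is separably algebraic over $F(T)$ for some $T\in\mathcal T$.}

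\bigskip

{\it Proof}. In characteristic $0$, one transcendence basis suffices. So let the characteristic be $p>0$, and fix a $p$-basis $B$ of $K$. Call a subfield $L$ {\it closed} if $L=L^p(B\cap L)$. Since $K=K^p(B)$, closing off in $\omega$ steps puts any countable set into a countable closed subfield. A compositum of closed subfields is closed. If $L$ is closed, then the monomials in $B\cap L$ with exponents less than $p$ span $L$ over $L^p$ and are linearly independent over $K^p$. Thus $K/L$ is separable, by Mac Lane's criterion.

Let $F$ be a countable closed subfield containing the given set, and let $\lambda=|K|$. Cover $K$ by countable closed subfields $L_\alpha=\{z_{\alpha,m}:m<\omega\}$, for $\alpha<\lambda$. Let $K_\alpha$ be the compositum of $F$ and the $L_\beta$ with $\beta<\alpha$. The extension $K_\alpha(z_{\alpha,0},\ldots,z_{\alpha,m})/K_\alpha$ is separable and finitely generated, so it has a separating transcendence basis $u_{\alpha,m}$. For a partial function $\nu$ from $\lambda$ to $\omega$, let
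$$
T_\nu=\bigcup\{u_{\alpha,\nu(\alpha)}:\alpha\in\dom(\nu)\}.
$$
This set is algebraically independent over $F$, because $u_{\alpha,m}$ lies in $K_{\alpha+1}$ and is independent over $K_\alpha$.

We show by induction on $\alpha\leq\lambda$ that every finite tuple $a$ from $K_\alpha$ is separably algebraic over $F(T_\nu)$ for some $\nu$ whose domain is a finite subset of $\alpha$. Only the successor step needs comment. A tuple $a$ from $K_{\alpha+1}$ is separably algebraic over some $K_\alpha(u_{\alpha,m})$. Hence it is separably algebraic over $F(b,u_{\alpha,m})$ for a finite tuple $b$ from $K_\alpha$. Take the $\nu$ given for $b$, and extend it by $\nu(\alpha)=m$.

Now let $\mathcal T$ consist of the $T_\nu$ with $\nu$ in a dense family of functions $\lambda\into\omega$. \qed

\bigskip

{\sc Lemma 2.3}: {\em Suppose that $K$ and $H=H_\Sigma(K)$ are as in Theorem~{\rm 2.1}, $K$ is uncountable, and $(2)$ holds. Let $F\subseteq K$ be a countable field containing the coefficients of $\Sigma$, and let $T\subseteq K$ be algebraically independent over $F$. Then the points of $K^n$ that are separably algebraic over $F(T)$ induce a $\kappa$-colorable subhypergraph of $H$.}

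\bigskip

{\it Proof}. For each $d$ there are only finitely many $k$-hypergraphs of the form $L(K^d,P)$. So, as in \cite{alg}, there is $\theta_d:K^d\into\kappa$ that properly colors all those that are $\kappa$-colorable. Linearly order $T$, and fix a dense family $N$ of functions $T\into\omega$. Embed the relative algebraic closure of $F(T)$ in $K$ into $A_T$, over $F(T)$, and identify it with its image.

Let $a\in K^n$ be separably algebraic over $F(T)$, and let $t\in T^{(d)}$ list its support. Choose a primitive element $z\in K$ for $F(t,a)/F(t)$. With $X=\langle X_0,\ldots,X_{d-1}\rangle$, choose
\begin{itemize}
\item a nonzero $h\in F[X]$ and a monic $q\in F[X,1/h][Z]$, whose discriminant is a unit of $F[X,1/h]$, such that $q(t,Z)$ is the minimal polynomial of $z$;
\item $r\in(F[X,1/h][Z])^n$ such that $a=r(t,z)$;
\item $\varphi\in A_d$ such that $z=\varphi(t)$;
\item $\nu\in N$ such that $\nu(t_j)=j$ for all $j<d$.
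\end{itemize}
Give $a$ the color $\langle d,h,q,r,\varphi,\nu,\theta_d(t)\rangle$. This uses at most $\kappa$ colors.

Suppose that $a^0,\ldots,a^{k-1}$ are distinct, have the same color, and form a zero of $\Sigma$. Let $t^i$ and $z_i$ be associated with $a^i$. The color and $t^i$ determine $a^i$, so $P=\{t^0,\ldots,t^{k-1}\}$ is a $k$-template. It is an edge of $L(K^d,P)$ on which $\theta_d$ is constant, so $L(K^d,P)$ is not $\kappa$-colorable. We contradict (2) by showing that $H$ contains $L(K^d,P)$.

Because of $\nu$, an equality $t^i_j=t^{i'}_{j'}$ forces $j=j'$. Thus (T) and (P) are the same condition for $P$. Let $S$ be the set of all $t^i_j$, and form the rings
$$
R=F[S]\Big[1\Big/\prod_{i<k}h(t^i)\Big],\qquad
C=R[Z_0,\ldots,Z_{k-1}]\big/\big(q(t^i,Z_i):i<k\big).
$$
Here $R$ is a normal Noetherian domain and $C$ is finite and \'etale over $R$. So $C$ is normal and Noetherian, and hence is a finite product of domains. Let $\ev:C\into K$ be the $R$-homomorphism sending $Z_i$ to $z_i$. Its kernel meets $R$ in $0$. As $C$ is integral over $R$, this kernel is a minimal prime, so it is generated by an idempotent $\varepsilon$.

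By the Implicit Function Theorem, there are a neighborhood $U=U_0\times\cdots\times U_{d-1}$ of $t^0$, on which $h$ has no zero, and a continuous $g:U\into K$ with $g(t^0)=z_0$ and $q(s,g(s))=0$ for all $s\in U$. Each list $\mathbf s=\langle s^0,\ldots,s^{k-1}\rangle\in U^k$ satisfying (T) determines an $F$-homomorphism
$$
\delta_{\mathbf s}:C\into K,\qquad t^i_j\mapsto s^i_j,\quad Z_i\mapsto g(s^i).
$$
For the constant list $\mathbf s=\langle t^0,\ldots,t^0\rangle$, Lemma 1.3 gives a homomorphism $\pi$ such that $\delta_{\mathbf s}=\pi\circ\ev$, since the two sides agree on generators of $C$. So $\delta_{\mathbf s}(\varepsilon)=0$ for this list. In general, $\delta_{\mathbf s}(\varepsilon)$ is $0$ or $1$ and depends continuously on $\mathbf s$. After shrinking $U$, every $\delta_{\mathbf s}$ therefore vanishes on the kernel of $\ev$.

Put $f(s)=r(s,g(s))$. For each $p\in\Sigma$, the element $p\big(r(t^0,Z_0),\ldots,r(t^{k-1},Z_{k-1})\big)$ is in that kernel. Hence $\langle f(s^0),\ldots,f(s^{k-1})\rangle$ is a zero of $\Sigma$ whenever $s^0,\ldots,s^{k-1}\in U$ satisfy (T).

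It remains to make $f$ one-to-one. Each $U_j$ has cardinality $|K|>\aleph_0$. So by transfinite recursion we can choose pairwise disjoint sets $Y_j\subseteq U_j$, each of cardinality $|K|$, whose union is algebraically independent over $F$. Let $Y=Y_0\times\cdots\times Y_{d-1}$. For $s\in Y$, the polynomial $q(s,Z)$ is irreducible over $F(s)$. Thus there is an $F$-isomorphism sending $t^0$ to $s$ and $z_0$ to $g(s)$, and it sends $a^0$ to $f(s)$. It follows that $s$ lists the support of $f(s)$ with respect to $\bigcup_jY_j$. So $f$ is one-to-one on $Y$, and it embeds $L(Y,P)\cong L(K^d,P)$ into $H$. \qed

\bigskip

{\it Proof of Theorem~2.1}. Clearly (1) implies (2), and (2) is equivalent to (3) by Lemma 1.1. Assume (2). If $K$ is countable, then (1) is trivial. Otherwise, Lemmas 2.2 and 2.3 cover $K^n$ by at most $\kappa$ sets, each inducing a $\kappa$-colorable subhypergraph. \qed

\bigskip

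{\sc Corollary 2.4}: {\em Let $H$ be an algebraic hypergraph over a local field of any characteristic. If $e(H)=\infty$, then $\chi(H)\leq\aleph_0$. Otherwise, $\chi(H)$ is the least infinite $\kappa$ such that $\kappa^{+(e(H)-1)}\geq2^{\aleph_0}$.}

\bigskip

{\it Proof}. Theorem 2.1 applies for every $\kappa$. If $e(H)<\infty$, then $\chi(H)$ is infinite, since every finite coloring of $\omega^d$ is constant on a product of $d$ sets of size $k$. \qed

\bigskip

{\sc Remark 2.5}: The bound $|K|\leq2^\kappa$ is optimal for every field. Suppose that $|K|>2^\kappa$, and let $H$ be the zero graph on $K^2$ of $x_1-y_0$. It contains $\Sh_2(|K|)$, so $\chi(H)>\kappa$. At most two members of a clique share a first entry, and at most two share a second entry, so cliques have size at most $5$. But every template graph $L(K^d,P)$ has a clique of size $|K|$, obtained by varying one coordinate. Hence $e(H)=\infty$, and (2) and (3) hold.

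\bigskip

{\sc Remark 2.6}: Some hypothesis on $K$ is needed. Suppose that $2^{\aleph_0}\geq\aleph_2$. Let $K$ be a purely transcendental extension, of cardinality $\aleph_2$, of an algebraically closed field of characteristic $0$ and cardinality $\aleph_1$. The elliptic curve $y^2=x^3+1$ has exactly $\aleph_1$ points over $K$. The graph joining every two of these points has chromatic number $\aleph_1$ and contains no $L(K^d,P)$.

\bigskip

We end this section by removing the hypothesis of algebraicity over $\RR$. The coloring is Schmerl's. What is needed is a substitute for the transcendence basis.

\bigskip

{\sc Theorem 2.7}: {\em If $H$ is the zero hypergraph of a real-analytic function $p:(\RR^n)^k\into\RR$, then $\chi(H)\leq\kappa$ iff $2^{\aleph_0}<\kappa^{+e(H)}$.}

\bigskip

{\it Proof}. A {\it box} is a product of open intervals with endpoints in $\QQ\cup\{\pm\infty\}$. Let $\mathcal F$ be a countable family of real-analytic functions on boxes, of all dimensions $\geq0$, that contains $p$ and the polynomials over $\QQ$. Require it to be closed under restriction to boxes, composition, partial differentiation and implicit functions. The last condition means that if $g\in\mathcal F$ has domain $B\times J$, $\partial g/\partial y$ has no zero, and $g(x,y)=0$ has a solution $y\in J$ for each $x\in B$, then that solution, as a function of $x$, is in $\mathcal F$.

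Call $T\subseteq\RR$ {\it generic} if any member of $\mathcal F$ that vanishes at a tuple of distinct elements of $T$ is identically zero. By Zorn's Lemma, let $T$ be a maximal generic set.

Suppose that $a\in\RR\setminus T$. By maximality, $g(t,a)=0$ for some nonzero $g\in\mathcal F$ and some tuple $t$ of distinct elements of $T$. If $g(t,\cdot)$ were identically zero, then genericity would make $g(\cdot,y)$ identically zero for each rational $y$ in the relevant interval, and so $g=0$. Hence there is $j$ such that
$$
\partial_y^{\,j}g(t,a)=0\neq\partial_y^{\,j+1}g(t,a).
$$
Thus $a=f(t)$ for some $f\in\mathcal F$. In particular, $|T|=2^{\aleph_0}$.

Every $a\in\RR^n$ can now be written as $f(t)$, where $t\in T^{(d)}$ and the components of $f$ are members of $\mathcal F$ on a box $B=B_0\times\cdots\times B_{d-1}$ with pairwise disjoint sides. Choose $d$ minimal. Then $f$ depends on each variable, since an idle variable could be replaced by a rational. Color $a$ by $\langle f,\theta_d(t)\rangle$, with $\theta_d$ as in Lemma 2.3.

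Suppose that $f(t^0),\ldots,f(t^{k-1})$ is a monochromatic edge, listed as a zero of $p$, and let $P=\{t^0,\ldots,t^{k-1}\}$. As before, $L(\RR^d,P)$ is not $\kappa$-colorable. By Lemma 1.1, it suffices to show that $H$ contains it.

Regard $p(f(t^0),\ldots,f(t^{k-1}))$ as a function of the distinct entries of the $t^i$. This function is in $\mathcal F$ and vanishes at a tuple of distinct elements of $T$, so it vanishes identically. Thus $p(f(s^0),\ldots,f(s^{k-1}))=0$ whenever $s^0,\ldots,s^{k-1}\in B$ satisfy (T).

Split $T$ into $d$ sets of cardinality $2^{\aleph_0}$. As $2^{\aleph_0}$ has uncountable cofinality, the $j$-th of these has a subset of the same cardinality with a rational translate $Y_j\subseteq B_j$. The union of the $Y_j$ is generic. If $f(s)=f(s')$ for distinct $s,s'\in Y=\prod_jY_j$, then genericity makes $f$ independent of the variables in which $s$ and $s'$ differ. This is impossible, so $f$ embeds $L(Y,P)$ into $H$. \qed

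\bigskip

{\bf \S3.\@ Larger Fields.} In this section, $\Sigma$ has its coefficients in a countable algebraically closed field $F$. Call $\varphi\in(A_d)^n$ {\it full} if its support is all of $d$. Let $\mathcal P$ be the class of patterns $\{t^0,\ldots,t^{k-1}\}$ such that, for some full $\varphi$ and some ordering of the list, $\langle\varphi(t^0),\ldots,\varphi(t^{k-1})\rangle$ is a zero of $\Sigma$. This class depends only on $\Sigma$ and $F$. Representing a structure over indiscernibles in order to study its colorings is also the approach of \cite{hks}. Here the Hahn series provide the representation.

\bigskip

{\sc Theorem 3.1}: {\em Suppose that $K\supseteq F$ is algebraically closed, $|K|=\lambda>\aleph_0$ and $H=H_\Sigma(K)$. For every infinite $\kappa$, the following are equivalent$:$
\begin{itemize}
\item[$(1)$] $\chi(H)\leq\kappa;$
\item[$(2)$] every pattern hypergraph $M(\lambda,P)$ contained in $H$ is $\kappa$-colorable$;$
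\item[$(3)$] $M(\lambda,P)$ is $\kappa$-colorable for every $P\in\mathcal P$.
\end{itemize}
Moreover, $H$ contains $M(I,P)$ whenever $P\in\mathcal P$ and $I$ is a linear order of cardinality $\lambda$.}

\bigskip

{\it Proof}. If $|I|=\lambda$, then $K\cong A_I$ over $F$. Let $\varphi$ witness that $P\in\mathcal P$. The map $s\mapsto\varphi(s)$ is one-to-one on $I^{(d)}$, since $s$ lists the support of $\varphi(s)$. By Lemma 1.3, it sends edges of $M(I,P)$ to edges of $H$. This proves the last assertion and $(2)\Longrightarrow(3)$. The implication $(1)\Longrightarrow(2)$ is trivial.

Assume (3), and identify $K$ with $A_\lambda$. For each $d$, only finitely many hypergraphs $M(\lambda,P)$ arise from $d$-dimensional $P\in\mathcal P$. Let $\theta_d:\lambda^{(d)}\into\kappa$ properly color them all. Each point of $K^n$ is $\varphi(t)$ for a full $\varphi$ and an increasing $t$. Give it the color $\langle d,\varphi,\theta_d(t)\rangle$. A monochromatic edge would yield some $P\in\mathcal P$ on which $\theta_d$ is constant. But $P$ is itself an edge of $M(\lambda,P)$. \qed

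\bigskip

{\sc Corollary 3.2}: {\em If $\mathcal P$ is empty, then $\chi(H_\Sigma(K))\leq\aleph_0$ for every field $K\supseteq F$. If $\mathcal P$ has a $d$-dimensional member, then $\chi(H_\Sigma(K))>\kappa$ whenever $K\supseteq F$ is algebraically closed and $|K|>\beth_{d-1}(\kappa)$.}

\bigskip

{\it Proof}. For the first statement, embed $K$ in an uncountable algebraically closed field. For the second, the Erd\H{o}s--Rado Theorem gives an infinite homogeneous set, and such a set carries a copy of every $d$-dimensional pattern. \qed

\bigskip

For graphs, all the remaining cases can be computed.

\bigskip

{\sc Theorem 3.3}: {\em Suppose that $k=2$ and $\mathcal P$ is nonempty. Then there is $\ell\geq1$ such that, for every uncountable algebraically closed $K\supseteq F$, the graph $H=H_\Sigma(K)$ contains $\Sh_\ell(|K|)$, and for every infinite $\kappa$,
$$
\chi(H)\leq\kappa\iff|K|\leq\beth_{\ell-1}(\kappa).
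$$}

\bigskip

{\it Proof}. Let $\lambda=|K|$. Consider a pattern $P=\{t,t'\}$ with set of entries $S$, and let $\sigma$ be the partial map on $S$ given by $t_j\mapsto t'_j$. It is increasing. So $S$ splits into a set $S_\infty$ of fixed points and at least one maximal {\it path}
$$
v_0\mapsto v_1\mapsto\cdots\mapsto v_r\qquad(r\geq1),
$$
and each path is monotone. Let $\ell(P)$ be the greatest length $r$ of a path, and let $\ell$ be the least $\ell(P)$ with $P\in\mathcal P$.

Given a path of length $r\geq2$, project to the positions that $v_0,\ldots,v_{r-1}$ occupy in $t$. This sends edges of $M(\lambda,P)$ to edges of $\Sh_r(\lambda)$. Hence $M(\lambda,P)$ is $\kappa$-colorable if $\lambda\leq\beth_{\ell(P)-1}(\kappa)$; when $\ell(P)=1$, this is trivial. By Theorem 3.1, $\lambda\leq\beth_{\ell-1}(\kappa)$ implies $\chi(H)\leq\kappa$. By Lemma 1.2, it remains only to show that $H$ contains $\Sh_\ell(\lambda)$.

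Fix $P=\{t,t'\}\in\mathcal P$ with $\ell(P)=\ell$. Its paths may be interleaved, and we first separate them. Define a new order $\prec$ on $S$: the fixed points come first, and then the paths one after another, each ordered by $v_0\prec\cdots\prec v_r$. The map $\sigma$ is also increasing for $\prec$. Let $P'$ be the pattern obtained by relisting $t$ and $t'$ according to $\prec$.

\smallskip

{\sf Claim}: $P'\in\mathcal P$.

\smallskip

Identify $A_{(S,<)}$ with $A_{(S,\prec)}$ by an isomorphism over $F(S)$. For $X\subseteq S$, let $\acl(X)$ be the algebraic closure of $F(X)$ in this field. Each of the two orders yields an isomorphism $\acl(t)\into\acl(t')$, namely the one that replaces the first tuple by the second in every series. Call these $\iota$ and $\iota'$. Both extend $\sigma$, and both are the identity on $\acl(S_\infty)$.

Let $S_0=S$ and $S_{j+1}=\sigma^{-1}[S_j]$. Then $S_1$ is the set of entries of $t$, and $S_j=S_\infty$ for large $j$. Also,
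$$
S_{j+1}\cup\sigma[S_{j+1}]\subseteq S_j,\qquad S_{j+1}\cap\sigma[S_{j+1}]=\sigma[S_{j+2}].
$$
By downward induction, we construct automorphisms $\gamma_j$ of $\acl(S_j)$ over $F(S_j)$ such that
$$
\gamma_j\supseteq\gamma_{j+1}\quad\mbox{and}\quad\gamma_j\iota=\iota'\gamma_{j+1}\ \mbox{ on }\acl(S_{j+1}).
$$
For large $j$, take the identity. At the inductive step, consider $\gamma_{j+1}$ on $\acl(S_{j+1})$ and $\iota'\gamma_{j+1}\iota^{-1}$ on $\acl(\sigma[S_{j+1}])$. By the inductive hypothesis, they agree on $\acl(\sigma[S_{j+2}])$. Their domains are algebraically independent over this algebraically closed field, so they are linearly disjoint over it. The two maps therefore combine to an automorphism of the compositum. Extend it by fixing the remaining elements of $S_j$, and then extend it to $\acl(S_j)$. This is $\gamma_j$.

As $P\in\mathcal P$, there is a point $a$ with support $S_1$ such that $a$ and $\iota a$, in some order, form a zero of $\Sigma$. Applying $\gamma_0$ shows that the same is true of $\gamma_1a$ and $\iota'\gamma_1a$. Since $\gamma_1a$ also has support $S_1$, the claim follows.

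\smallskip

Let $I$ consist of $S_\infty$ followed by one copy of $\lambda$ for each path. Send $\alpha\in\lambda^{(\ell)}$ to the tuple consisting of $S_\infty$ followed, for each path of length $r$, by $\alpha_0,\ldots,\alpha_{r-1}$ in that path's copy of $\lambda$. This map is one-to-one, because some path has length $\ell$. It sends edges of $\Sh_\ell(\lambda)$ to edges of $M(I,P')$. By Theorem 3.1, $H$ contains $M(I,P')$. \qed

\bigskip

{\sc Remark 3.4}: Over large real closed fields, $|K|$ does not determine the chromatic number, even for graphs. Consider the points $\langle x,y,u,v\rangle\in K^4$ with $xu^2=1$ and $y=2x+v^2$. Join two of them when the $y$ of one is the $x$ of the other. This defines an algebraic graph $G$. Let $\rho$ be the number of archimedean classes of $K$.

Positive representatives of the classes give a copy in $G$ of $\Sh_2(I)$ with $|I|=\rho$. On the other hand, the positive elements of $K$ can be partitioned into $\rho+\aleph_0$ intervals $[a,2a)$. Sending a point to the intervals containing $x$ and $y$ maps edges of $G$ to edges of the shift graph on these intervals. So $\chi(G)\leq\kappa$ iff $\rho\leq2^\kappa$.

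Let $\mu=2^\kappa$. The real closed field $\RR((\Gamma_\mu))$ has cardinality $2^\mu$ and $\rho=\mu$. There are also real closed fields of cardinality $2^\mu$ with $\rho=2^\mu$.

\bigskip

{\bf \S4.\@ An Independence Result.} Theorems 2.1 and 3.3 suggest that, over algebraically closed fields, $\kappa$-colorability should always amount to a bound on $|K|$ built from $\kappa$ by successors and exponentials. This is not so. Let $H_*(K)$ be the $3$-hypergraph on $K^4$ whose edges are the $3$-element sets of the form
$$
\{\langle x_0,x_1,y_0,y_1\rangle,\ \langle x_1,x_2,y_0,y_1\rangle,\ \langle x_0,x_1,y_1,y_2\rangle\}.
$$
It is the zero hypergraph of a system of linear equations.

\bigskip

{\sc Theorem 4.1}: {\em Every model of ${\sf ZFC}+{\sf GCH}$ has two cofinality-preserving generic extensions, in which cardinal exponentiation is the same, with the following property. For fields $K$ of cardinality $\aleph_9$, the hypergraph $H_*(K)$ is countably colorable in the first extension and is not countably colorable in the second.}

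\bigskip

The same then holds for every $k\geq3$: take as edges all $k$-sets that include an edge of $H_*(K)$, which does not affect countable colorability. Finite color patterns that depend on the model of set theory have been studied before, for instance in \cite{gs} and \cite{ks}. The point here is that equations on three vertices suffice. We do not address whether there is a formula under {\sf GCH}.

\bigskip

{\sc Lemma 4.2}: {\em Suppose that there is a one-to-one $b:K\into{}^{\omega_2}2$ such that $|\{b(x)\harp\alpha:x\in K\}|\leq\aleph_1$ for every $\alpha<\omega_2$. Then $\chi(H_*(K))\leq\aleph_0$.}

\bigskip

{\it Proof}. For each $\alpha$, choose $c_\alpha:K\into{}^\omega2$ such that $c_\alpha(x)=c_\alpha(x')$ iff $b(x)\harp\alpha=b(x')\harp\alpha$. For $x\neq x'$, let $\Delta(x,x')$ be the least $\alpha$ with $c_\alpha(x)\neq c_\alpha(x')$. Use one color for the vertices $\langle x_0,x_1,y_0,y_1\rangle$ with $x_0=x_1$, and another for the remaining ones with $y_0=y_1$. Neither class contains an edge, as two of its three vertices would coincide.

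For any other vertex, let $\alpha=\Delta(x_0,x_1)$ and $\beta=\Delta(y_0,y_1)$. If $\alpha\geq\beta$, choose $m$ with $c_\alpha(y_0)(m)\neq c_\alpha(y_1)(m)$, and use the color $\langle0,m,c_\alpha(y_0)(m)\rangle$. No vertex $\langle x_0,x_1,y_1,y_2\rangle$ gets that color. If $\alpha<\beta$, choose $m$ with $c_\beta(x_0)(m)\neq c_\beta(x_1)(m)$, and use the color $\langle1,m,c_\beta(x_0)(m)\rangle$. No vertex $\langle x_1,x_2,y_0,y_1\rangle$ gets that color. \qed

\bigskip

Let $\Fn(X)$ be the set of partial functions from $X$ to $2$ of cardinality at most $\aleph_1$, ordered by extension. The next proof combines a higher-dimensional $\Delta$-system argument, of the kind used by Shelah \cite{sh}, with a branching argument modeled on Silver's \cite{sil}.

\bigskip

{\sc Lemma 4.3}: {\em Assume {\sf GCH}, and let $\lambda=\aleph_9$. After forcing with $\Fn(\lambda)$, for every $c:\lambda^{(3)}\into\omega_1$ there are $x<x'<y<y'$ such that
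$$
c(x,x',y)=c(x,x',y')\quad\mbox{and}\quad c(x,y,y')=c(x',y,y').
$$}

\bigskip

{\it Proof}. Suppose not. Since the forcing is homogeneous, there is a name $\dot c$ that the empty condition forces to be a counterexample. The forcing has the $\aleph_3$-chain condition. So for each $u\in\lambda^{(3)}$ there is a one-to-one sequence $\langle\xi_i(u):i<\omega_2\rangle$ covering the domains of the members of a maximal antichain deciding $\dot c(u)$. Identify conditions on this set with members of $\Fn(\omega_2)$. Let $\Psi_u$ be the partial function on $\Fn(\omega_2)$ giving the value of $\dot c(u)$ that a condition decides. Its domain is dense and open.

There are at most $\aleph_3$ possibilities for $\Psi_u$, and at most $\aleph_3$ for each relation $\{\langle i,j\rangle:\xi_i(u)=\xi_j(v)\}$. We have $\aleph_9\into(\omega)^6_{\aleph_3}$. Hence there is $Z=\{z_0<z_1<\cdots\}\subseteq\lambda$ such that, for $u,v\in Z^{(3)}$, the function $\Psi_u$ is independent of $u$, and whether $\xi_i(u)=\xi_j(v)$ depends only on $i$, $j$ and the order type of $\langle u,v\rangle$.

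Call one of the three positions {\it essential} for $i$ if changing only that entry of $u\in Z^{(3)}$ changes $\xi_i(u)$. By homogeneity, either every such change does so or none does. Two triples with the same essential entries can be linked, through their coordinatewise minimum, by changing inessential entries one at a time. So $\xi_i(u)$ depends only on the set $w$ of essential entries of $u$, and we write it as $\xi_i(w)$.

Suppose that $u,v$ use only even-indexed members of $Z$ and that $\xi_i(u)=\xi_j(v)$. Then the two sets of essential entries are equal. Otherwise, take an entry that lies in just one of these sets, and replace it throughout $u$ and $v$ by the next member of $Z$. This preserves the order type but changes exactly one side of the equation.

Let $x,x',y,y'$ be $z_{20},z_{40},z_{60},z_{80}$. For each set $w$ of at most three of these points, let
$$
D_w=\{\xi_i(w):\mbox{exactly $|w|$ positions are essential for $i$}\}.
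$$
Any $w$ can be placed in any $|w|$ positions of a triple of even-indexed members of $Z$. So these sets are defined, and they are pairwise disjoint by the previous paragraph. If $|w|=|w'|$, then homogeneity shows that $\xi_i(w)\mapsto\xi_i(w')$ is a well-defined bijection from $D_w$ onto $D_{w'}$. We use it to identify $\Fn(D_w)$ with $\Fn(D_{w'})$.

A {\it system} on a set $u\subseteq\{x,x',y,y'\}$ is a family of conditions $r_w\in\Fn(D_w)$, for $w\subseteq u$ with $|w|\leq3$. We identify it with the condition $\bigcup_wr_w$. If $u$ is a triple, then every system on $u$ extends to one that decides $\dot c(u)$. Whether a system decides $\dot c(u)$, and the value decided, depend only on the list of the $r_w$ arranged by position, and not on $u$.

Split a system on $\{x,x',y\}$ into the four parts
$$
b=\langle r_\varnothing,r_y\rangle,\quad a=\langle r_x,r_{xy}\rangle,\quad a'=\langle r_{x'},r_{x'y}\rangle,\quad m=\langle r_{xx'},r_{xx'y}\rangle.
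$$
The parts $a$ and $a'$ range over the same partial order. We construct $b$, and $a_f$ for each $f\in{}^{\omega_1}2$, such that

\smallskip

\noindent $(*)$ \ whenever $f\neq g$, there is $m$ such that $\langle b,a_f,a_g,m\rangle$ decides $\dot c(x,x',y)$.

\smallskip

\noindent At stage $\eta<\omega_1$, begin with the union $b$ of the earlier $b$'s. For each $\sigma\in{}^\eta2$, let $a_\sigma$ be the union of the parts assigned to its proper initial segments. There are at most $\aleph_1$ ordered pairs of distinct $\sigma,\tau\in{}^\eta2$. Run through them, each time extending $b$, $a_\sigma$ and $a_\tau$ so that, with some $m$, they decide the value. Take unions at limit steps. At the end, let $b$ be the union of all the $b$'s and let $a_f=\bigcup_\eta a_{f\harp\eta}$. This gives $(*)$.

Next, let $e$ be the system on $\{y,y'\}$ with $\langle r_\varnothing,r_y\rangle=\langle r_\varnothing,r_{y'}\rangle=b$ and $r_{yy'}=\varnothing$. Enumerate ${}^{\omega_1}2$ in order type $\omega_2$. For each $f$ in turn, form a system on $\{x,y,y'\}$ as follows. On the subsets of $\{y,y'\}$, use the union of $e$ and all previously chosen $e_{f'}$. Let $\langle r_x,r_{xy}\rangle=\langle r_x,r_{xy'}\rangle=a_f$ and $r_{xyy'}=\varnothing$. Extend this system to decide $\dot c(x,y,y')$. Let $e_f$ be the part of the result on subsets of $\{y,y'\}$, and let $\hat a_f$ be the part on sets containing $x$.

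As there are only $\aleph_1$ values, the same value is decided for some $f$ and some later $g$. Take $m$ for $f,g$ as in $(*)$. Define a system on $\{x,x',y,y'\}$ by using
\begin{itemize}
\item $e_g$ on the subsets of $\{y,y'\}$;
\item $\hat a_f$ on the sets containing $x$ but not $x'$;
\item the copy of $\hat a_g$ on the sets containing $x'$ but not $x$;
\item $m$ for both $\langle r_{xx'},r_{xx'y}\rangle$ and $\langle r_{xx'},r_{xx'y'}\rangle$.
\end{itemize}
Since $e_g$ extends $e_f$, this condition forces $\dot c(x,y,y')=\dot c(x',y,y')$. Its restrictions to $\{x,x',y\}$ and to $\{x,x',y'\}$ both extend $\langle b,a_f,a_g,m\rangle$. So it also forces $\dot c(x,x',y)=\dot c(x,x',y')$, a contradiction. \qed

\bigskip

{\it Proof of Theorem~4.1}. Let $\lambda=\aleph_9$. Since $H_*(K)$ depends only on the set $K$, we may take $K=\lambda$.

For the first extension we use a version of the usual forcing for adding a Kurepa tree (see \cite{jech}). A condition is a nonempty function $b$ from a subset of $\lambda$ of cardinality at most $\aleph_1$ into ${}^\alpha2$, for some $\alpha<\omega_2$. A condition $b'$ extends $b$ if $\dom(b')\supseteq\dom(b)$, $b'(x)\supseteq b(x)$ for each $x\in\dom(b)$, and every value of $b'$ extends a value of $b$.

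Chains of length less than $\omega_2$ have bounds, given by pointwise unions. Among any $\aleph_3$ conditions, the $\Delta$-System Lemma gives two that have the same range and agree on their common domain. Their union extends both, so the $\aleph_3$-chain condition holds. Any condition can be extended so as to include a given point in its domain, to be one-to-one, and to have arbitrarily large $\alpha$. Thus the generic function satisfies the hypothesis of Lemma 4.2, and $H_*(K)$ is countably colorable.

The second extension is by $\Fn(\lambda)$, and {\sf CH} holds in it. Suppose that $\psi$ is a proper coloring of $H_*(K)$ there with countably many colors. For $\alpha<\beta<\gamma$, let
$$
c(\alpha,\beta,\gamma)=\big\langle\{\psi(\alpha,\beta,\gamma,v):v\in K\},\ \{\psi(\alpha,u,\beta,\gamma):u\in K\}\big\rangle.
$$
This takes at most $\aleph_1$ values. Let $x<x'<y<y'$ be as in Lemma 4.3. The two equalities there give $v$ and $u$ such that
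$$
\psi(x,x',y,y')=\psi(x,x',y',v)=\psi(x',u,y,y').
$$
These three vertices are distinct and form an edge, a contradiction.

Finally, both forcings have cardinality $\lambda$, are closed under chains of length less than $\omega_2$, have the $\aleph_3$-chain condition, and force $2^{\aleph_2}\geq\lambda$. So both preserve cofinalities, and both leave $\mu^\nu$ unchanged for $\nu\leq\aleph_1$. For $\nu\geq\aleph_2$ and $\mu\geq2$, counting names shows that in both extensions $\mu^\nu$ is the ground-model value of $(\mu\cdot\lambda)^\nu$. \qed

\end{document}
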